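\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Subharmonic orbits of every order in a piecewise smooth system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a planar piecewise smooth Hamiltonian system in which an invisible
fold-fold is surrounded by periodic orbits up to a heteroclinic cycle. The
system is subject to a $T$-periodic Hamiltonian perturbation of size $\e$ and to
a coefficient of restitution $r$. Granados, Hogan and Seara found $nT$-periodic
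orbits with $2m$ impacts when a Melnikov function has a simple zero and $\e$ is
small in terms of $n$ and $m$.

We prove that, for $r=1$, two such orbits exist for all coprime $n$ and $m$, in
a range of $\e$ that is independent of $n$ and $m$. Nothing is assumed about the
Melnikov function or about the monotonicity of the period. If the period is
monotone and the perturbation does not displace the fold, we prove, again
uniformly in $n$ and $m$, that the values of $r$ for which these orbits exist
form an interval $[r_{n,m},1]$, and that $r_{n,m}<1$ unless the whole resonant
torus survives. For the slender rocking block we show that $r_{n,m}<1$ for every
$(n,m)$ and every forcing amplitude $0<|\e|\le1$, and that the bound $1$ is
optimal.
\end{abstract}

\section{Introduction}
The subharmonic Melnikov method detects periodic orbits of a forced planar
system one resonance at a time, under a nondegeneracy condition. Granados, Hogan
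and Seara~\cite{GHS} established it for a class of piecewise smooth systems
modelled on the rocking block. Call an orbit $(n,m)$-periodic if it closes after
$n$ periods of the forcing and $2m$ impacts. Theorem~1 of~\cite{GHS} gives such
an orbit when the Melnikov function $M^{n,m}$ has a simple zero and the
amplitude $\e$ is below a bound that depends on the resonance. Theorem~2
of~\cite{GHS} allows a coefficient of restitution $r$ with $(1-r)/\e$ small
enough. For the harmonically forced block, however, $M^{n,m}$ vanishes
identically whenever $m>1$, and the existence of those orbits is left open
there.

In the conservative case we remove the Melnikov condition, the monotonicity of
the period and the dependence of $\e$ on the resonance. For each small $\e$,
there are two $(n,m)$-periodic orbits for every rational $n/m\in(0,\infty)$
(Theorem~\ref{thm:cons}). In the dissipative case we prove that these orbits
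exist exactly when $r$ is at least a threshold $r_{n,m}(\e)$, and we determine
when this threshold is smaller than $1$ (Theorem~\ref{thm:diss}). For a fixed
resonance this needs only the standing hypotheses of~\cite{GHS}. To treat all
resonances at once we also ask that the perturbation leave the fold at the
origin, as every mechanical forcing does.

For the linearized rocking block our results are not perturbative. Every
$(n,m)$-periodic orbit exists, and withstands some loss of energy, for all
$0<|\e|\le1$ (Theorem~\ref{thm:block}). This range cannot be enlarged, whatever
the frequency (Theorem~\ref{thm:sharp}). We also obtain explicit existence
curves (Theorem~\ref{thm:curves}).

Several earlier works are close to ours. For smooth systems and a single
resonance, damping thresholds go back to Chow and Hale~\cite{CH}. Gentile,
Bartuccelli and Deane~\cite{GBD} treat degenerate Melnikov functions in the
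analytic setting; there the range of $\e$ depends on the resonance, and the
threshold may vanish to all orders. The Poincar\'e--Birkhoff theorem has been
used to find subharmonics of smooth equations in~\cite{FSZ,BZ} and of a
discontinuous one in~\cite{FT}. Aubry--Mather theory has been applied to an
inverted pendulum between two walls in~\cite{ZCLGX}.

We borrow several ideas. The symplectic character of impact maps in time and
energy is well known (see~\cite{SSV}). The zeros of a solution are used as
unknowns in~\cite{OV}. Sub- and supersolutions of monotone recurrences are due
to Angenent~\cite{Ang} and were applied to an impact problem in~\cite{Maro}. Our
threshold is an analogue of the depinning force of a tilted Frenkel--Kontorova
chain, which vanishes precisely when there is an invariant circle~\cite{QW}. To
use these ideas here we need to control the impact map up to the fold and the
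separatrices, and to find coordinates in which restitution acts monotonically.
For the block, resonant tori are ruled out by means of Ax's transcendence
theorem~\cite{Ax}.

In \S\ref{sec:system} we set up the problem and develop the tools. The general
results are proved in \S\ref{sec:sub}, first without and then with dissipation.
The rocking block is the subject of \S\ref{sec:block}.

\section{System description}\label{sec:system}
\subsection{The class of systems}
We consider $\dot x=\partial_yH_\e$, $\dot y=-\partial_xH_\e$, with
\begin{equation}
H_\e=H_0(x,y)+\e H_1(x,y,t),\qquad H_0=\frac{y^2}{2}+V(x).
\label{eq:H}
\end{equation}
Here $V=V^\pm$ and $H_1=H_1^\pm$ for $\pm x>0$. The functions $V^\pm$ and
$H_1^\pm$ are $C^\infty$ everywhere, the two pieces agree on $x=0$, and $H_1$ is
$T$-periodic in $t$. The hypotheses of~\cite{GHS} on the unperturbed system are
these.
\begin{enumerate}[C.1]
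\item There are hyperbolic saddles $z^\pm=(x^\pm,0)$, $x^-<0<x^+$, with the same
energy $c_1>0$.
\item The origin is an invisible fold-fold: $V(0)=0$ and $\pm(V^\pm)'(0)>0$.
\item The saddles are joined by a heteroclinic cycle around the origin.
\item Periodic orbits around the origin fill the interior of the cycle.
\item Their period has positive derivative with respect to the energy.
\end{enumerate}
In particular $xV'(x)>0$ on $(x^-,x^+)\setminus\{0\}$. Let $v_*=\sqrt{2c_1}$.
For $0<v<v_*$ and $\sigma=\pm$, let $\alpha^\sigma(v)$ be the time that the
unperturbed orbit of energy $v^2/2$ spends in $\sigma x>0$ during one turn. Its
period is $\alpha=\alpha^++\alpha^-$, and C.5 says that $\alpha'>0$.

\subsection{The impact maps}\label{sec:maps}
For small $\e$, the function $y\mapsto H_\e(0,y,t)$ is strictly convex on
$|y|\le v_*+1$, with its minimum at some $\eta(t)=O(\e)$. We take $y-\eta(t)$ as
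the new $y$, which adds $x\dot\eta(t)$ to the Hamiltonian, and we subtract a
function of $t$. This gives
\[
H_\e(0,0,t)=\partial_yH_\e(0,0,t)=0
\]
and preserves the form~\eqref{eq:H}, except that $H_1$ now depends smoothly on
$\e$. On $\Sigma^\sigma=\{(0,y,t):0\le\sigma y\le v_*+1/2\}$ we use the
coordinates $(t,v)$, where
\[
v=\sqrt{2H_\e(0,y,t)}=|y|\,(1+O(\e)).
\]
They are smooth up to $y=0$.

A \emph{flight} is an arc of orbit in $\sigma x>0$ from a point
$(t,v)\in\Sigma^\sigma$ to a point $(t',v')\in\Sigma^{-\sigma}$. We write
$(t',v')=P^\sigma(t,v)$. The saddle $z^\sigma$ continues to a hyperbolic
$T$-periodic orbit. Its stable manifold first meets $\Sigma^\sigma$ in a graph
$v=s^\sigma(t)=v_*+O(\e)$. Nearby orbits above this graph escape past the
saddle, so the relevant domain is
\[
U^\sigma=\{(t,v):0\le v<s^\sigma(t)\}.
\]
The next lemma describes $P^\sigma$ on all of it.

\begin{lem}\label{lem:maps}
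Assume C.1--C.4.
\begin{enumerate}[a)]
\item For each $b'<v_*$ and $\e$ small enough, $P^\sigma$ extends to a smooth
function of $(t,v,\e)$ on $0\le v\le b'$. It fixes every point of $v=0$, and it
equals $(t+\alpha^\sigma(v),v)$ for $\e=0$. Moreover, $(\alpha^\sigma)'(0)>0$.
\item There are $b\in(0,v_*)$ and $\e_1>0$ such that, for $|\e|<\e_1$, the map
$P^\sigma$ is defined and injective on $U^\sigma$, preserves $v\,dv\wedge dt$,
and satisfies
\[
\frac{\partial t'}{\partial v}>0\ \text{ for } b\le v<s^\sigma(t),
\qquad t'\to\infty\ \text{ as } v\to s^\sigma(t).
\]
\item As $\e\to0$, $v'/v\to1$ uniformly on $U^\sigma\cap\{v>0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We take $\sigma=+$ and work with the smooth system given by $V^+$ and $H_1^+$.
The other case follows by changing the signs of $x$ and $y$.

The orbit that starts at $(t,v)$ satisfies $x(t+\tau)=\tau Z(\tau,t,v,\e)$ with
$Z$ smooth. For $\e=0$ and $0\le v\le b'$, the first zero $\tau=\alpha^+(v)\ge0$
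of $Z$ is simple. For $v>0$ this is transversality. For $v=0$ it follows from
$Z=v-V'(0)\tau/2+O(\tau^2)$, which also gives $(\alpha^+)'(0)=2/V'(0)$. Since
$Z(0,t,0,\e)=0$, the implicit function theorem and compactness give a).

Let $\Gamma=\{H_0=c_1,\ 0\le x\le x^+\}$. It consists of $z^+$ and two half
separatrices. We use the stable manifold theorem in a fixed small neighbourhood
of $z^+$, and continuous dependence outside it. They show that for every
neighbourhood $N$ of $\Gamma$ there are $b<v_*$ and $\e_1>0$ with the following
property. If $|\e|<\e_1$ and $b\le v<s^+(t)$, the orbit passes the saddle on the
inner side, follows the unstable manifold, and reaches $\Sigma^-$ transversally
without leaving $N$. Its flight time tends to infinity as $v\to s^+(t)$.

Together with a), this defines $P^+$ on $U^+$. It is injective by uniqueness of
solutions. It preserves $v\,dv\wedge dt$ because the Poincar\'e--Cartan form
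$y\,dx-H_\e\,dt$ restricts to $-\frac12v^2dt$ on $x=0$. If $N$ is thin, $v'/v$
is close to $1$ for $v\ge b$. For $v\le b$, part a) gives $v'-v=O(\e v)$. This
proves c).

It remains to prove the inequality in b). The function $\psi=\sqrt{2(c_1-V)}$ is
smooth on $[0,x^+]$ and vanishes only at $x^+$. Choose a smooth negative
function $f$ on $[0,x^+]$ that equals $V''$ near $x^+$. The linear equation
\[
\psi(\psi\varphi')'+V''\varphi=f
\]
is regular on $[0,x^+)$ and has a solution equal to $1$ near $x^+$. As $\psi$
solves the homogeneous equation, adding a large multiple of $\psi$ gives a
smooth solution $\varphi>0$ on $[0,x^+]$. Extend it slightly beyond this
interval and put $\bar w=y\varphi'(x)/\varphi(x)$. On $\Gamma$ we have
$y^2=\psi^2$, so along the unperturbed flow on $\Gamma$
\[
\frac{d\bar w}{dt}+\bar w^2+V''=\frac f\varphi<0.
\]
As $\Gamma$ is compact, we can choose $N$ and $\e_1$ so that, with $H=H_\e$,
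\begin{equation}
\frac{d\bar w}{dt}<-H_{xx}-2H_{xy}\bar w-H_{yy}\bar w^2
\label{eq:riccati}
\end{equation}
along every perturbed orbit in $N$.

Let $(\delta x,\delta y)$ solve the variational equation along a flight in $N$,
with initial value $(0,1)$. At first $\delta x>0$, and $w=\delta y/\delta x$
starts from $+\infty$ and satisfies~\eqref{eq:riccati} with equality. Hence
$w>\bar w$ as long as $\delta x>0$. Then
$\frac{d}{dt}\log\delta x=H_{xy}+H_{yy}w$ is bounded below, and $\delta x$ stays
positive up to and including the time $t'$. Therefore
$\partial t'/\partial y=-\delta x(t')/\dot x(t')>0$, and $v$ is an increasing
function of $y$.
\end{proof}

\subsection{Loss of energy at the impacts}
At each impact $y$ is replaced by $ry$, where $0<r\le1$. If the fold $\eta(t)$
is not at the origin, this rule can reverse the direction of crossing near the
origin. For $r<1$ we therefore add the hypothesis
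\begin{enumerate}[C.1]
\setcounter{enumi}{5}
\item $\partial_yH_1(0,0,t)=0$ for all $t$.
\end{enumerate}
It says that $\eta=0$, and it holds whenever $H_1=H_1(x,t)$. It is not needed
for a fixed resonance (Remark~\ref{rem:C6}). Under C.6 the rule becomes a smooth
map $R_r(t,v)=(t,\rho(t,v,r))$ on each $\Sigma^\sigma$, with $R_1$ the identity
and
\begin{equation}
\rho=rv\,(1+O(\e)),\qquad \partial_v\rho>0,\qquad
\partial_r\rho>0\ \text{ for }v>0.
\label{eq:rho}
\end{equation}

From now on, $n$ and $m$ are coprime positive integers and $\sigma_k=(-1)^k$. An
\emph{$(n,m)$-periodic orbit} is given by a sequence
$(t_k,v_k)\in U^{\sigma_k}$, $k\in\ZZ$, with $v_k>0$ and
\[
(t_{k+1},v_{k+1})=R_r\circ P^{\sigma_k}(t_k,v_k),\qquad
(t_{k+2m},v_{k+2m})=(t_k+nT,v_k).
\]
Sequences that differ by an even shift of the index and a time translation by a
multiple of $T$ count as the same orbit.

\subsection{Impact times as unknowns}\label{sec:rec}
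Suppose that a flight on the side $\sigma$ is determined by its end times $t$
and $t'$. Let $A^\sigma(t,t';r)$ be its initial value of $v$, and let
$B^\sigma(t,t';r)$ be its final value after restitution. Periodic orbits then
correspond to the solutions of
\begin{equation}
\Phi_k(\bt;r):=A^{\sigma_k}(t_k,t_{k+1};r)-B^{\sigma_{k-1}}(t_{k-1},t_k;r)=0,
\qquad k\in\ZZ,
\label{eq:rec}
\end{equation}
in the space $X=\{\bt=(t_k):t_{k+2m}=t_k+nT\}\simeq\RR^{2m}$.

In this subsection $A^\sigma$ and $B^\sigma$ are any continuous functions on
$t\le t'$, $r_0\le r\le1$, invariant under $(t,t')\mapsto(t+T,t'+T)$, with the
following properties.
\begin{enumerate}[T.1]
\item Both vanish for $t=t'$. The function $A^\sigma$ is strictly increasing in
$t'$, and $B^\sigma$ is strictly decreasing in $t$.
\item For $t''<t<t'$, the function
$r\mapsto A^\sigma(t,t';r)-B^{-\sigma}(t'',t;r)$ is positive to the left and
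negative to the right of any of its zeros.
\item For $r=1$, both are $C^1$ and
$\partial_{t'}(A^\sigma)^2=-\partial_t(B^\sigma)^2$.
\end{enumerate}
We set $A^\sigma=B^\sigma=t'-t$ for $t'<t$. Then $\Phi_k$ is continuous on $X$
and strictly increasing in $t_{k-1}$ and $t_{k+1}$. We call $\bt$ a
\emph{subsolution} if all $\Phi_k\ge0$ and a \emph{supersolution} if all
$\Phi_k\le0$. It is \emph{strict} if all these inequalities are strict. By
monotonicity, the componentwise minimum of two supersolutions is a
supersolution, and the maximum of two subsolutions is a subsolution. Solutions
are counted up to the shifts $(t_k)\mapsto(t_{k+2i}+lT)$, $i,l\in\ZZ$. A
\emph{full family} is a continuous curve $\bt(s)$, $s\in\RR$, of solutions for
$r=1$ with $t_0(s)=s$ and $\bt(s+T)=\bt(s)+T$.

\begin{prop}\label{prop:rec}
Assume T.1--T.3, and that~\eqref{eq:rec} has no solution for $r=r_0$. Then there
is $r_{n,m}\in(r_0,1]$ such that the following holds for $r_0\le r\le1$.
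\begin{enumerate}[a)]
\item There is a solution if and only if $r\ge r_{n,m}$, and this happens if and
only if there is a supersolution. Solutions are strictly increasing sequences.
\item There are at least two solutions if $r>r_{n,m}$ or $r=1$.
\item $r_{n,m}=1$ if and only if there is a full family.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: sub- and supersolutions are strictly increasing.} Both $A^\sigma$
and $B^\sigma$ have the sign of $t'-t$. So for a supersolution,
$t_k\le t_{k-1}$ implies $t_{k+1}\le t_k$. By induction this contradicts
$t_{k+2m}=t_k+nT$. For a subsolution we argue backwards. In particular, the set
of pairs $(\bt,r)$ that solve~\eqref{eq:rec} is compact modulo translation by
$T$.

\emph{Step 2: a subsolution $\underline\bt$ and a supersolution $\overline\bt$
give a solution, and they give two if both are strict.} For a large integer $j$,
consider the box $Q_j=\{\underline\bt\le\bt\le\overline\bt+jT\}$. By
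monotonicity, $\Phi_k\ge0$ on the face $t_k=\underline t_k$ and $\Phi_k\le0$ on
the opposite face. The Poincar\'e--Miranda theorem gives a solution. In the
strict case, $-\Phi$ has Brouwer degree $1$ on $Q_j$. Suppose that all solutions
are shifts of a single one. They are then isolated and have the same local
degree $d$. Hence $1=dN_j$, where $N_j$ is the number of them in $Q_j$. This is
impossible, since $N_j\to\infty$.

\emph{Step 3: for $r=1$, either there is a full family, or there are a strict
subsolution and a strict supersolution.} If $\bt$ is a supersolution with
$\Phi_k<0$, a small decrease of $t_k$ keeps $\Phi_k<0$ and makes
$\Phi_{k\pm1}<0$. By repeating this, any supersolution that is not a solution
can be made strict. The same holds for subsolutions. It is therefore enough to
find a full family when every supersolution is a solution. The case where every
subsolution is a solution is symmetric.

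Let $h^\sigma(t,t')=-\frac12\int_t^{t'}B^\sigma(t,s;1)^2\,ds$. By T.1 and T.3,
$\partial_th^\sigma=\frac12(A^\sigma)^2$ and
$\partial_{t'}h^\sigma=-\frac12(B^\sigma)^2$. On nondecreasing sequences in $X$
define
\[
W(\bt)=\sum_{k=0}^{2m-1}h^{\sigma_k}(t_k,t_{k+1}).
\]
Then $\partial_kW:=\partial W/\partial t_k$ has the sign of $\Phi_k$. Let
$\bt(s)$ maximize $W$ on the simplex of nondecreasing sequences with $t_0=s$.
The maximum $\mu(s)$ is continuous and $T$-periodic.

The maximizer is strictly increasing. Otherwise there would be an index $k$ with
$t_{k-1}=t_k<t_{k+1}$ and an index $l$ with $t_{l-1}<t_l=t_{l+1}$. Raising $t_k$
or lowering $t_l$ would increase $W$, and one of these moves is allowed because
$k\not\equiv l \pmod{2m}$. It follows that $\Phi_k(\bt(s))=0$ for
$k\not\equiv0$. Since every supersolution is a solution, $\Phi_0(\bt(s))\ge0$.
Thus, as $\delta\to0^+$,
\[
\mu(s+\delta)\ge W(\bt(s)+\delta)=\mu(s)+\delta\,\partial_0W(\bt(s))+o(\delta)
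\ge\mu(s)+o(\delta).
\]
So $\mu$ is nondecreasing, and hence constant. Then
$\delta\mapsto W(\bt(s)+\delta)$ is maximal at $\delta=0$, which gives
$\Phi_0(\bt(s))=0$. Hence $\bt(s)$ is a solution.

Let $\bt$ and $\tilde\bt$ be solutions with $t_0=\tilde t_0$. Their minimum
$\mathbf u$ is a supersolution, and so a solution. By strict monotonicity,
$u_k=t_k$ forces $u_{k\pm1}=t_{k\pm1}$. Hence $\mathbf u=\bt$, and likewise
$\mathbf u=\tilde\bt$. So $\bt(s)$ is the only solution with $t_0=s$. By
compactness it is continuous in $s$, and it is a full family.

\emph{Step 4: conclusion.} By Steps 2 and 3 there are at least two solutions for
$r=1$. By T.2, each is a strict subsolution for all $r<1$, and a supersolution
for some $r$ is a strict supersolution for all larger $r$. Steps 1 and 2 now
give a) and b).

If there is no full family, there is a strict supersolution for $r=1$. It
remains one for $r$ near $1$, so $r_{n,m}<1$. Conversely, suppose that $\bt(s)$
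is a full family and that $\bt$ is a solution for some $r<1$. Take the largest
$s$ with $\bt(s)\le\bt$. Then $t_k(s)=t_k$ for some $k$, and
$0=\Phi_k(\bt(s);1)\le\Phi_k(\bt;1)<0$, which is absurd.
\end{proof}

\section{Existence of subharmonic orbits}\label{sec:sub}
\subsection{Conservative case, $r=1$: all resonances at once}
We use the Poincar\'e--Birkhoff theorem in the following form; see
Neumann~\cite{Neu} for the fact that the two orbits are distinct. Let $F$ be a
homeomorphism of a strip $\RR\times[0,E_1]$ that preserves area, orientation and
each boundary line, and commutes with translation by $(T,0)$. Suppose that $F^m$
advances the first coordinate by less than $nT$ on one boundary line and by more
than $nT$ on the other. Then the points with $F^m(z)=z+(nT,0)$ project to at
least two distinct periodic orbits in the annulus.

\begin{thm}\label{thm:cons}
Assume C.1--C.4 and let $r=1$. There is $\e_0>0$ such that, for every
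$|\e|<\e_0$ and all coprime $n,m\ge1$, system~\eqref{eq:H} has at least two
$(n,m)$-periodic orbits.
\end{thm}
\begin{proof}
Take $\e_0=\e_1$ from Lemma~\ref{lem:maps}, and fix $\e$, $n$ and $m$. Orbits
may escape through the split separatrices, so the iterates of $P^-\circ P^+$
need not be defined on an annulus. We remedy this by changing $P^\sigma$ on very
long flights only, with the usual extension of a generating function
(compare~\cite{MF}).

Write $\tau=t'-t$. Choose $L>nT$ larger than all the flight times with $v\le b$.
By Lemma~\ref{lem:maps} b), the set $\tau=L$ is a graph in $U^\sigma$. Below it
$\tau<L$. On and above it, $(t,t')$ are coordinates, with $L\le\tau<\infty$. In
these coordinates $E=v^2/2$ and $E'=v'^2/2$ satisfy
\[
\partial_{t'}E=-\partial_tE'>0 .
\]
The image of the graph $E=E(t,t+L)$ is the graph $E'=E'(t'-L,t')$. Since
$P^\sigma$ preserves area and fixes $E=0$, the areas under these graphs over one
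period are equal. Hence $E\,dt-E'dt'=dh$ for a function $h(t,t')$ that is
invariant under translation of both times by $T$.

Let $\chi(\tau)$ be smooth, equal to $1$ for $\tau\le L+1$ and to $0$ for
$\tau\ge L+2$. Let $K(\tau)$ be smooth and convex, zero near $L$, with $K''$
equal to a large constant for $\tau\ge L+1$. Put
\[
\tilde h=\chi(\tau)h-K(\tau),\qquad \tilde E=\partial_t\tilde h,\qquad
\tilde E'=-\partial_{t'}\tilde h .
\]
If the constant is large enough, then
$\partial_t\partial_{t'}\tilde h=\partial_t\partial_{t'}(\chi h)+K''>0$. Also
$\tilde E=\tilde E'=K'(\tau)$ for $\tau\ge L+2$, and this tends to infinity. So
$(t,\tilde E)\mapsto(t',\tilde E')$ is an area preserving diffeomorphism from
the whole region above the first graph onto the region above the second. It
agrees with $P^\sigma$ near the first graph.

Gluing it to $P^\sigma$ below that graph gives an area preserving homeomorphism
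$\tilde P^\sigma$ of $\{E\ge0\}$. It fixes the line $E=0$ pointwise. For large
$E_1$ it translates the line $E=E_1$ by more than $L$. The Poincar\'e--Birkhoff
theorem applies to $F=\tilde P^-\circ\tilde P^+$ and gives two periodic orbits.
Along each of them the $2m$ flight times are positive and add up to $nT<L$. So
both lie in the region where $\tilde P^\sigma=P^\sigma$.
\end{proof}

\subsection{Dissipative case, $r<1$: the exact threshold}
Under C.5 there is a unique $\bar y\in(0,v_*)$ with $\alpha(\bar y)=nT/m$. Let
$q_c(t)$ be the unperturbed orbit with $q_c(0)=(0,\bar y)$. The subharmonic
Melnikov function of~\cite{GHS} is
\[
M^{n,m}(t_0)=\int_0^{nT}\{H_0,H_1\}(q_c(t),t+t_0)\,dt,
\]
where $\{H_0,H_1\}=\partial_xH_0\,\partial_yH_1-\partial_yH_0\,\partial_xH_1$.

\begin{thm}\label{thm:diss}
Assume C.1--C.6. There is $\e_0>0$ such that, for every $|\e|<\e_0$ and all
coprime $n,m\ge1$, there is $r_{n,m}(\e)\in(0,1]$ with the following properties.
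\begin{enumerate}[a)]
\item An $(n,m)$-periodic orbit exists if and only if $r_{n,m}(\e)\le r\le1$.
There are at least two if $r>r_{n,m}(\e)$.
\item $r_{n,m}(\e)=1$ if and only if, for $r=1$, the initial points of
$(n,m)$-periodic orbits fill a continuous $T$-periodic graph $v=\gamma(t)$ in
$\Sigma^+$.
\item For fixed $n$ and $m$, as $\e\to0$,
\[
1-r_{n,m}(\e)=\frac{1}{2m\bar y^2}\max_{t_0}\big(\e M^{n,m}(t_0)\big)+O(\e^2).
\]
\end{enumerate}
\end{thm}
\begin{proof}
We want to apply Proposition~\ref{prop:rec}. Hypothesis C.5 controls only the
sum $\alpha^++\alpha^-$, so a flight need not be determined by its end times. We
first shift the impact times, by amounts that depend on $v$, so as to obtain
both T.1 and T.2.

\emph{Step 1: new coordinates.} By Lemma~\ref{lem:maps}, $(\alpha^\pm)'>0$ on
$[0,\delta]\cup[b,v_*)$ for some $\delta\in(0,b)$. Fix $b<b_1<b_2<b_3<v_*$. Let
$\chi(v)\in[0,1]$ be smooth, equal to $1$ on $[\delta,b]$ and supported in
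$[\delta/2,b_1]$. Define
\[
\beta(v)=\frac12\int_0^v\chi\,(\alpha^--\alpha^+)',\qquad
a^\pm=\alpha^\pm\pm\beta,\qquad g=-\frac{v\,\beta'\,(a^-)'}{\alpha'} .
\]
By C.5,
\begin{equation}
(a^\pm)'=(1-\chi)(\alpha^\pm)'+\tfrac12\chi\alpha'>0\quad\text{on }[0,v_*).
\label{eq:a}
\end{equation}
Let
\[
S^+(t,v)=(t+(1-r)g(v),v),\qquad S^-(t,v)=(t+\beta(v),v),
\]
and $G^\sigma=S^{-\sigma}\circ R_r\circ P^\sigma\circ(S^\sigma)^{-1}$. The maps
$S^\pm$ send orbits of the system bijectively to orbits of the alternating maps
$G^\pm$. For $\e=0$ we have $G^\sigma(t,v)=(t+\tau^\sigma(v,r),rv)$, where
\begin{align*}
\tau^+&=\alpha^+(v)+\beta(rv)-(1-r)g(v),\\
\tau^-&=\alpha^-(v)-\beta(v)+(1-r)g(rv).
\end{align*}
The function $g$ was chosen so that, at $r=1$ and for both signs,
\begin{equation}
\partial_v\tau^\sigma=(a^\sigma)',\qquad
\frac{\partial_r\tau^\sigma}{\partial_v\tau^\sigma}=\frac{v\beta'}{\alpha'} .
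\label{eq:ratio}
\end{equation}

\emph{Step 2: T.1--T.3 hold for $(\e,r)$ near $(0,1)$.} We now write
$(t',v')=G^\sigma(t,v)$. By Lemma~\ref{lem:maps} c) and~\eqref{eq:rho}, $v'/v$
is uniformly close to $1$. Outside the support of $\chi$, the maps $S^\pm$ are
locally constant translations that do not depend on $r$. Hence
Lemma~\ref{lem:maps} b) gives $\partial t'/\partial v>0$ for $v\ge b_2$. On
$0\le v\le b_3$ the map $G^\sigma$ is smooth in $(t,v,\e,r)$, and the same
inequality follows from~\eqref{eq:a}.

Thus, for fixed $t$, the difference $t'-t$ increases from $0$ to $\infty$ with
$v$. We can therefore write $v=A^\sigma(t,t';r)$ and $v'=B^\sigma(t,t';r)$, with
smooth functions on $t\le t'$ and $\partial_{t'}A^\sigma>0$. The Jacobian of
$G^\sigma$ is positive and equals $-\partial_tB^\sigma/\partial_{t'}A^\sigma$.
This gives T.1. For $r=1$ the map $G^\sigma$ preserves $v\,dv\wedge dt$, which
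is T.3.

For T.2 it suffices to show that $\partial_r(A^\sigma-B^{-\sigma})<0$ whenever
\[
A^\sigma(t,t';r)=B^{-\sigma}(t'',t;r)=v>0 .
\]
If $v<\delta/4$ or $v>b_2$, both flights begin and end outside the support of
$\chi$. Then $\partial_rA^\sigma=0$ and
$\partial_rB^{-\sigma}=\partial_r\rho>0$. If $\delta/4\le v\le b_2$, both
flights begin below $b_3$. We differentiate implicitly and use~\eqref{eq:ratio}.
Uniformly as $(\e,r)\to(0,1)$, this gives
\[
\partial_rA^\sigma=-\frac{v\beta'}{\alpha'}+o(1),\qquad
\partial_rB^{-\sigma}=v-\frac{v\beta'}{\alpha'}+o(1).
\]
The difference is $-v+o(1)<0$.

\emph{Step 3: proof of a) and b).} Fix $r_0\in(0,1)$ and $\e_0$ such that Step 2
applies for $r_0\le r\le1$ and $|\e|<\e_0$. By Lemma~\ref{lem:maps} c)
and~\eqref{eq:rho}, after reducing $\e_0$ the maps $R_r\circ P^\pm$ strictly
decrease $v>0$ whenever $r\le r_0$. So there is no periodic orbit for such $r$.
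These choices do not involve $n$ or $m$, and Proposition~\ref{prop:rec} gives
a). It also gives b), because $S^+$ is the identity for $r=1$ and a full family
corresponds to the graph $\gamma(s)=A^+(s,t_1(s);1)$.

\emph{Step 4: proof of c).} Fix $n$ and $m$, and consider $(n,m)$-periodic
orbits with $\e\to0$. Then $r\to1$, since $r_0$ in Step 3 can be taken
arbitrarily close to $1$. Choose $b'\in(b,v_*)$ with $\alpha^\pm(b')>nT$. All
flights last less than $nT$, so Lemma~\ref{lem:maps} gives $v_k<b'$ for small
$\e$. Consequently $m\alpha(v_0)\to nT$, and the initial value $y_0$ tends to
$\bar y$.

The rest is the classical local argument~\cite{CH,GBD}. Let $(t_{2m},y_{2m})$ be
the state after $2m$ impacts. The orbit is periodic when
\[
t_{2m}-t_0-nT=0,\qquad \tfrac12(y_{2m}^2-y_0^2)=0 .
\]
For $\e=0$ the second function is $\frac12y_0^2(r^{4m}-1)$. So at
$(y_0,r,\e)=(\bar y,1,0)$ the Jacobian matrix with respect to $(y_0,r)$ is
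triangular, with diagonal entries $m\alpha'(\bar y)$ and $2m\bar y^2$. Since
$dH_0/dt=\e\{H_0,H_1\}$ along flights, the $\e$-derivative of the second
function there is $M^{n,m}(t_0)$. The implicit function theorem gives, for every
$t_0$, a unique nearby solution $(y_0,r)$. Its second component is
\[
\hat r(t_0,\e)=1-\frac{\e M^{n,m}(t_0)}{2m\bar y^2}+O(\e^2),
\]
uniformly in $t_0$. By the previous paragraph, every $(n,m)$-periodic orbit
arises in this way. Hence $r_{n,m}(\e)=\min_{t_0}\hat r(t_0,\e)$.
\end{proof}

\begin{remark}\label{rem:C6}
Without C.6, Theorem~\ref{thm:diss} holds with $\e_0$ depending on $n$ and $m$.
Indeed, along an $(n,m)$-periodic orbit $H_0$ changes by $O(\e)$ during the
flights and does not increase at the impacts. So it is constant up to $O(\e)$.
Some flight lasts at least $nT/(2m)$, so by Lemma~\ref{lem:maps} a) the orbit
avoids a neighbourhood of the origin that depends only on $V$ and $nT/m$. We may
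therefore cut off $H_1$ inside that neighbourhood. For small $\e$ this does not
change the $(n,m)$-periodic orbits, and it gives C.6.
\end{remark}

\begin{remark}
Let $\e=\tilde\e\delta$ and $r=1-\tilde r\delta$ with $\tilde\e,\tilde r>0$, as
in~\cite[Theorem~2]{GHS}. For small $\delta>0$, the orbits exist for every ratio
$\tilde r/\tilde\e$ below $\max M^{n,m}/(2m\bar y^2)$, and for no ratio above
it. No zero is required to be simple.
\end{remark}

\section{Example: the rocking block}\label{sec:block}
\subsection{Equations and flights}
A slender block on a horizontally vibrating base is described
by~\cite{Hog,GHS}
\begin{equation}
\ddot x=x-\sgn(x)-p(t),\qquad \dot x\mapsto r\dot x\ \text{ at }x=0.
\label{eq:block}
\end{equation}
The standard forcing is $p=\e\cos\omega t$, with $T=2\pi/\omega$. We allow any
nonconstant real trigonometric polynomial in $\omega t$, and we do not assume
that it is small. Here an $(n,m)$-periodic orbit is any $nT$-periodic solution
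with exactly $2m$ zeros per period, all of them transversal.

Suppose that $\max|p|\le1$. On a flight from $t$ to $t'=t+\tau$, the function
$z=\sigma x$ solves $z-\ddot z=1+\sigma p$ with $z(t)=z(t')=0$. The right-hand
side is nonnegative and has isolated zeros. So for every $\tau>0$ the unique
solution is positive on $(t,t')$, and it is indeed a flight. Its end slopes give
\begin{equation}
\begin{aligned}
A^\sigma&=\int_t^{t'}\frac{\sinh(t'-s)}{\sinh\tau}\,(1+\sigma p(s))\,ds,\\
B^\sigma&=r\int_t^{t'}\frac{\sinh(s-t)}{\sinh\tau}\,(1+\sigma p(s))\,ds .
\end{aligned}
\label{eq:AB}
\end{equation}
These functions are analytic, vanish for $\tau=0$ and are positive for $\tau>0$.
For $r=1$ they satisfy
\[
\partial_{t'}A^\sigma=\frac{B^\sigma}{\sinh\tau},\qquad
\partial_tB^\sigma=-\frac{A^\sigma}{\sinh\tau}.
\]
Hence T.1--T.3 hold for every $r_0>0$. Moreover,~\eqref{eq:rec} has no solution
when $r$ is small. Otherwise, in the limit $r\to0$ we would obtain a
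nondecreasing sequence in $X$ with all $A^{\sigma_k}(t_k,t_{k+1})=0$, which is
impossible. So Proposition~\ref{prop:rec} applies.

For later use, let $q$ be the trigonometric polynomial with $q-\ddot q=p$. For
$r=1$ and $p$ of any size, every $(n,m)$-periodic orbit satisfies
\begin{equation}
x(t)=q(t)+\frac12\int_{-\infty}^\infty e^{-|t-s|}\sgn x(s)\,ds .
\label{eq:green}
\end{equation}

\subsection{Periodic orbits of every order}
We need the following theorem of Ax~\cite{Ax}. If
$f_1,\dots,f_N\in\CC[[s]]$, $N\ge1$, have no constant term and are linearly
independent over $\QQ$, then the field
$\CC(f_1,\dots,f_N,e^{f_1},\dots,e^{f_N})$ has transcendence degree at least
$N+1$ over $\CC$.

\begin{thm}\label{thm:block}
Let $p$ be a nonconstant trigonometric polynomial with $\max|p|\le1$, and let
$n,m\ge1$ be coprime. There is $r_{n,m}$, with $0<r_{n,m}<1$, such
that~\eqref{eq:block} has an $(n,m)$-periodic orbit if and only if
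$r_{n,m}\le r\le1$. It has at least two if $r>r_{n,m}$, and only finitely many
if $r=1$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:rec} it suffices to prove finiteness for $r=1$, as this
excludes a full family. The solutions of~\eqref{eq:rec} form a real analytic set
that is compact modulo $T$. If there are infinitely many, the curve selection
lemma gives a nonconstant real analytic arc $\bt(s)$ of solutions.

The real power series $t_k(s)-t_k(0)$, $0\le k<2m$, are then not all zero.
Choose among them a basis $f_1,\dots,f_d$ of their span over $\QQ$. Separating
real and imaginary parts shows that the $2d$ series $f_j$ and $i\omega f_j$ are
linearly independent over $\QQ$. By Ax's theorem, the field
\[
\mathbb L=\CC\big(f_j,\ e^{f_j},\ e^{i\omega f_j}:1\le j\le d\big)
\]
has transcendence degree at least $2d+1$.

Its subfield $\mathbb K=\CC(f_j,e^{f_j}:1\le j\le d)$ has transcendence degree
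at most $2d$, and every $e^{t_k(s)}$ is algebraic over $\mathbb K$. Put $t=t_k$
in~\eqref{eq:green}, integrate over each flight, and sum the resulting geometric
series of ratio $e^{-nT}$. As $x(t_k)=0$, this expresses $q(t_k)$ as a Laurent
polynomial in $e^{t_0},\dots,e^{t_{2m-1}}$ with constant coefficients. So
$q(t_k(s))$ is algebraic over $\mathbb K$. But $q(t_k)$ is a nonconstant Laurent
polynomial in $e^{i\omega t_k}$, and so $e^{i\omega t_k(s)}$ is algebraic over
$\mathbb K$ too. Thus $\mathbb L$ is algebraic over $\mathbb K$, a
contradiction.
\end{proof}

For $p=\e\cos\omega t$ this settles the case $m>1$ for all $0<|\e|\le1$, with
and without dissipation. We now show that the constant $1$ is the best possible.

\begin{thm}\label{thm:sharp}
Let $p=\e\cos\omega t$ and $r=1$. For every $\omega>0$ there are values $\e>1$,
arbitrarily close to $1$, for which $(1,m)$-periodic orbits exist for only
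finitely many $m$.
\end{thm}
\begin{proof}
For $\e>1$, define $d\in(0,T/4)$ by $\e\cos\omega d=1$. Then $|p|<1$ exactly on
$I=(d,T/2-d)$ and on its translates by multiples of $T/2$. By a weak solution we
mean a function $x$ with locally Lipschitz derivative such that
$\ddot x=x-\xi-p$ almost everywhere, where $|\xi|\le1$ and $\xi=\sgn x$ wherever
$x\ne0$. Weak solutions are preserved by $C^1$ limits and by the symmetries
$x(t)\mapsto-x(t+T/2)$ and $x(t)\mapsto-x(3T/2-t)$.

We claim that a weak solution with $x(t_*)=\dot x(t_*)=0$ for some
$t_*\in\bar I$ vanishes on $\bar I$. The function $K=\dot x^2/2+|x|+px$
satisfies $\dot K=x(\dot x+\dot p)$ almost everywhere, and $K\ge(1-|p|)|x|$. So
on $I$
\[
|\dot K|\le\frac{|\dot x|+|\dot p|}{1-|p|}\,K .
\]
If $t_*\in I$, Gronwall's inequality proves the claim. If $t_*$ is an endpoint,
then $\dot p(t_*)\ne0$, and near $t_*$ the coefficient is at most
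$\frac32|t-t_*|^{-1}$. Hence $K|t-t_*|^{-3/2}$ does not increase as $t$ moves
from $t_*$ into $I$. Since $K=O(|t-t_*|^2)$, we get $K=0$ on $I$ near $t_*$, and
we are back in the first case.

Suppose that the theorem fails. Then, for every $\e$ in some interval
$(1,1+\delta)$, there are $(1,m)$-periodic orbits with $m\to\infty$.
By~\eqref{eq:green} and~\eqref{eq:block}, they are bounded together with their
first two derivatives. A subsequence converges in $C^1$ to a $T$-periodic weak
solution $x_\e$, and we may assume that three of its zeros converge to the same
point $t_*$. Then $x_\e(t_*)=\dot x_\e(t_*)=0$. Moreover $|p(t_*)|\le1$, since
otherwise the orbits would be strictly convex or strictly concave near $t_*$. By
the first symmetry we may assume that $t_*\in\bar I$. So $x_\e$ vanishes on
$\bar I$ and on $\bar I+T$.

On $(T/2-d,T/2+d)$ we have $\ddot x_\e-x_\e\ge-1-p>0$. Hence $x_\e$ is positive
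there, and
\[
x_\e(t)=\int_{T/2-d}^t\sinh(t-s)\,(-1-p(s))\,ds>0,\qquad T/2-d<t\le T/2+d .
\]
By the claim, applied to $I+T/2$, all zeros of $x_\e$ in $[T/2+d,T-d]$ are
simple. So the vanishing of $x_\e$ on $\bar I$ determines it up to time $T-d$,
and $x_\e$ depends continuously on $\e$ in $C^1[T/2,3T/4]$. The weak solution
$-x_\e(3T/2-t)$ also vanishes on $\bar I$. It therefore agrees with $x_\e$ at
$t=3T/4$, which gives $x_\e(3T/4)=0$. Thus the zeros of $x_\e$ in $[T/2,3T/4]$
are simple, one of them stays at $3T/4$, and none is at $T/2$. Their number is
therefore the same for all $\e\in(1,1+\delta)$.

Now let $\e\to1$ along a sequence for which these zeros converge, and for which
$x_\e$ converges in $C^1[T/2,3T/4]$ to some $x$. Then
$x(T/2)=\dot x(T/2)=0$. Some interval $(T/2,T/2+\kappa)$ contains no limit of
zeros. On it there is a fixed sign $\sigma$ with $\sigma x\ge0$ and
$\ddot x=x-\sigma-\cos\omega t$. But this equation gives
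\[
\sigma x(t)=-\int_{T/2}^t\sinh(t-s)\,(1+\sigma\cos\omega s)\,ds<0,
\]
a contradiction.
\end{proof}

\subsection{Explicit existence curves}
For $0<\theta\le1$, let
\[
\mathcal E(\theta,r)=\frac{(1+\omega^2)(1-r)\,\theta^2}
{\sqrt{(1+r)^2+(1-r)^2\omega^2\theta^2}} .
\]
With $\theta=\tanh(nT/4)$ this is, up to sign, the curve that Hogan~\cite{Hog}
found for symmetric $(n,1)$-periodic orbits. In~\cite[\S5.3]{GHS} the Melnikov
condition is shown to be tangent to it. We prove that it is the exact boundary
for all $(n,1)$-periodic orbits, symmetric or not, and that its limit as
$n\to\infty$ gives a sufficient condition for every $m$.

\begin{thm}\label{thm:curves}
Let $p=\e\cos\omega t$ with $0<|\e|\le1$, and let $0<r\le1$.
\begin{enumerate}[a)]
\item For odd $n$, an $(n,1)$-periodic orbit exists if and only if
$|\e|\ge\mathcal E(\tanh(nT/4),r)$.
\item If $|\e|>\mathcal E(1,r)$, there is $\nu$ such that $(n,m)$-periodic
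orbits exist for all coprime $n,m$ with $n/m\ge\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:rec} we only have to decide whether there is a
supersolution. Here $q=\e\cos(\omega t)/(1+\omega^2)$. Let $\bt\in X$ be such
that every $\tau_k=t_{k+1}-t_k$ is a positive odd multiple of $T/2$, and put
$\theta_k=\tanh(\tau_k/2)$. Then $\sigma_kq(t_k)=q(t_0)$ and
$\sigma_k\dot q(t_k)=\dot q(t_0)$. Substituting $p=q-\ddot q$ in~\eqref{eq:AB}
and integrating by parts gives
\begin{equation}
\Phi_k=\theta_k+\dot q(t_0)+\frac{q(t_0)}{\theta_k}
-r\left(\theta_{k-1}+\dot q(t_0)-\frac{q(t_0)}{\theta_{k-1}}\right).
\label{eq:explicit}
\end{equation}
When $\theta_k=\theta_{k-1}=\theta$, the minimum of the right-hand side over
$t_0$ is
\[
(1-r)\theta-\frac{|\e|}{1+\omega^2}\sqrt{(1-r)^2\omega^2+(1+r)^2\theta^{-2}},
\]
which has the sign of $\mathcal E(\theta,r)-|\e|$.

For a), take all $\tau_k=nT/2$. A supersolution of this form exists exactly
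under the stated condition. Now let $\bt$ be any supersolution, and put
$t_k^*=t_{k+1}-nT/2$. As $n$ is odd, $p(t-nT/2)=-p(t)$, and so
$\Phi_k(\bt^*)=\Phi_{k+1}(\bt)$. As $m=1$, we have $\bt^{**}=\bt$. Hence
$\min(\bt,\bt^*)$ is a supersolution that is fixed by $*$, which means that all
its $\tau_k$ equal $nT/2$.

For b), choose $t_0$ so that the right-hand side of~\eqref{eq:explicit} is
negative when $\theta_k=\theta_{k-1}=1$. Take $\tau_k=(j_k+\frac12)T$, where the
integers $j_0,\dots,j_{2m-1}$ add up to $n-m$ and are all at least
$\lfloor(n-m)/(2m)\rfloor$. As $n/m\to\infty$, all the $\theta_k$ tend to $1$
uniformly. So $\bt$ is a supersolution once $n/m$ is large.
\end{proof}

\begin{remark}
By b), orbits with $m>1$ close to the separatrices withstand a loss $1-r$ of
first order in $\e$, although their Melnikov functions vanish identically. The
error term in Theorem~\ref{thm:diss} c) therefore cannot be made uniform in $n$
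and $m$. For a fixed resonance with $M^{n,m}\equiv0$, our results give
$0<1-r_{n,m}(\e)=O(\e^2)$ for the block, and we do not determine the exact
order. For the block without linearization we obtain only what
Theorems~\ref{thm:cons} and~\ref{thm:diss} give for small $\e$.
\end{remark}

\end{document}
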